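\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\z}{\mathbb Z}
\newcommand{\V}{{\cal V}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Virtual finite quotients of group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be a finitely generated normal subgroup of a group $G$. We give a
short and elementary proof that every finite group is a virtual quotient of
$G$ exactly when the same holds for $N$ or for $G/N$. For semidirect products
this is a theorem of Button, but our argument does not need the extension to
split. One direction comes from a conjugation action and the other from a
commutator.
\end{abstract}

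\section{Introduction}

Passing to a subgroup of finite index can greatly enlarge the supply of finite
quotients of a group. The extreme case is when every finite group is a
\emph{virtual quotient}, that is, a quotient of some finite index subgroup.
This happens for non abelian free groups, and it marks a dividing line in the
theory of subgroup growth, for which see \cite{ls} Chapter 3.

Button showed in \cite{but} that, for $N$ finitely generated and $H$
arbitrary, $G=N\rtimes H$ has this property if and only if $N$ or $H$ has it.
Most of the work lies in passing from $N$ to $G$. He uses the complement $H$
to construct finite index subgroups of $G$ having prescribed intersection with
$N$ (Proposition 3.1 of that paper, applied twice). An argument adapted from
Long and Reid then converts these subgroups into virtual quotients (his
Theorem 2.4 and Corollary 2.5). His Proposition 4.1 offers a quicker way of
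extending finite quotients of $N$, using the complement and a characteristic
subgroup of finite index, in the manner of Mal'cev \cite{mal}. The converse
(his Lemma 3.3 and Theorem 3.4) rests on the simplicity of the alternating
groups.

The point of this paper is that there is no need to extend subgroups or
quotients of $N$ across a complement. It is enough to deal with symmetric
groups, and a group with trivial centre sits inside its own automorphism group.
Conjugation therefore supplies the required homomorphism straight away. As the
complement is never mentioned, the result holds for all extensions with
finitely generated kernel. For the converse we use a wreath product. This half
is about as long as Button's if the simplicity of $A_n$ is taken for granted,
but a single commutator now takes the place of that theorem.

Both devices have a history. Conjugation on a centreless kernel underlies
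Anderson's criterion \cite{and} that profinite completion preserves a short
exact sequence whose kernel is finitely generated and has centreless profinite
completion; see also \cite{ber} Section 2. Our Proposition 3.1 applies this
idea to a single finite section, which avoids completions and any hypothesis
on the centre of $N$ or of its completion. The commutator is a standard one in
the study of wreath products, and is close to Gruenberg's argument in
\cite{gr} on their residual finiteness. Using wreath products to test
extensions is familiar from the theory of varieties \cite{neu}. What we offer
is the proof obtained by combining these ideas, and it assumes none of the
results just cited.

In Section 2 we fix notation and record two standard facts. The theorem is
proved in Section 3. In Section 4, which is independent of the rest, we give a
direct proof of the statement behind the application to fibred 3-manifolds in
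\cite{but}.

\section{Virtual finite quotients}

We write $L\le_f G$ when $L$ has finite index in $G$, and $\V(G)$ for the class
of finite groups that are virtual quotients of $G$.

\begin{lem}
(i) The class $\V(G)$ is closed under taking subgroups and quotients, and it
contains $\V(G/N)$ for any $N\unlhd G$.\\
(ii) A finitely generated group has only finitely many subgroups of each
finite index.
\end{lem}
\begin{proof}
(i) Surjections compose, and the preimage of a finite index subgroup under a
homomorphism has finite index.\\
(ii) A subgroup of index $n$ is the stabiliser of $1$ in some action on
$\{1,\ldots,n\}$, and an action is determined by the images of the generators
in the symmetric group $S_n$.
\end{proof}

For instance the free group $F_2$ surjects to every $S_n$, so by (i) and
Cayley's theorem $\V(F_2)$ contains all finite groups.

\section{Extensions}

We start by passing from a normal subgroup to the whole group.

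\begin{prop}
Let $N\unlhd G$ with $N$ finitely generated. If $F\in\V(N)$ has trivial centre
then $F\in\V(G)$.
\end{prop}
\begin{proof}
Write $F=M/K$ with $K\unlhd M\le_f N$. Conjugation by $G$ permutes the finitely
many subgroups of $N$ of any given finite index, so the subgroup $L$ of
elements normalising both $M$ and $K$ has finite index in $G$. Conjugation
gives a homomorphism
\[L\longrightarrow\mathrm{Aut}(M/K)=\mathrm{Aut}(F),\]
which sends $M\le L$ onto $\mathrm{Inn}(F)\cong F$. Thus $F$ embeds in a finite
quotient of $L$, and so $F\in\V(G)$ by Lemma 2.1 (i).
\end{proof}

For the other direction, recall that the wreath product of finite groups $A$
and $B$ is the finite group $A\wr B=A^B\rtimes B$. Here $A^B$ is the direct
product of copies $A_x$ of $A$ indexed by $x\in B$, and $B$ permutes the
coordinates so that $bA_xb^{-1}=A_{bx}$. We write $e$ for the identity of $B$.

\begin{prop}
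Let $N\unlhd G$ and let $A,B$ be finite groups. If $A\wr B\in\V(G)$ then
$A\in\V(N)$ or $B\in\V(G/N)$.
\end{prop}
\begin{proof}
Let $L\le_f G$ surject to $W=A\wr B$ and let $D\unlhd W$ be the image of
$L\cap N$. Then $D\in\V(N)$, and $W/D\in\V(G/N)$ because it is a quotient of
$L/(L\cap N)\cong LN/N\le_f G/N$. If $D\cap B$ is trivial then $B$ embeds in
$W/D$, so $B\in\V(G/N)$.

Otherwise take $b\ne e$ in $D\cap B$. For each $a\in A_e$ the element
\[(aba^{-1})\,b^{-1}=a\,(ba^{-1}b^{-1})\]
lies in $D\cap A^B$, and its $e$-coordinate is $a$ because
$ba^{-1}b^{-1}\in A_b$. Hence the subgroup $D\cap A^B$ of $D$ projects onto
$A$, so $A\in\V(N)$.
\end{proof}

\begin{thm}
Let $N$ be a finitely generated normal subgroup of a group $G$. Then every
finite group is a virtual quotient of $G$ if and only if this is true of at
least one of $N$ and $G/N$.
\end{thm}
\begin{proof}
If $G/N$ has the property then so does $G$ by Lemma 2.1 (i). If $N$ has it then
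Proposition 3.1 gives $S_n\in\V(G)$ for all $n\ge 3$, as these groups have
trivial centre. Every finite group embeds in one of them and so lies in
$\V(G)$. If neither has it, choose finite groups $A\notin\V(N)$ and
$B\notin\V(G/N)$. Then $A\wr B\notin\V(G)$ by Proposition 3.2.
\end{proof}

Taking $G=N\rtimes H$, so that $G/N\cong H$, we obtain Button's theorem in
full. As in \cite{but}, nothing is assumed about $H$, and the ``only if''
direction does not require $N$ to be finitely generated.

\medskip
\noindent Notes: (1) The condition on the centre cannot be removed from
Proposition 3.1. Every finite cyclic group is a quotient of
$\z\unlhd\mathbb Q$, whereas $\mathbb Q$ has no proper subgroup of finite
index.\\
(2) It is pointed out in \cite{but} that finite generation of $N$ is needed for
the ``if'' direction, even in the split case. Gruenberg's argument gives a quick
example. The group $P=A_5*A_5$ is perfect and has a non abelian free subgroup of
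finite index. Let $N=\bigoplus_{i\in\z}P_i$ be a restricted direct product of
copies of $P$, so that $\V(N)$ contains every finite group, and let
$G=N\rtimes\langle t\rangle$ with $t$ shifting the factors. In a finite quotient
of $G$ some $t^n$ with $n>0$ dies, so the commuting subgroups $P_0$ and $P_n$
have the same image. This image is both abelian and perfect, hence trivial.
Thus every finite index subgroup of $G$ contains $N$, and $\V(G)$ consists of
cyclic groups.

\medskip
The consequence drawn in \cite{but} for repeated semidirect products now holds
for subnormal series.

\begin{co}
Suppose that $1=G_0\unlhd G_1\unlhd\ldots\unlhd G_k=G$ with each factor
$G_i/G_{i-1}$ finitely generated. Then $G$ has every finite group as a virtual
quotient if and only if one of the factors does.
\end{co}
\begin{proof}
Each $G_i$ is finitely generated, so we can apply Theorem 3.3 to
$G_{k-1}\unlhd G$ and use induction on $k$.
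\end{proof}

\section{Cyclic covers}

For the application to fibred manifolds one starts with a finite quotient of
$N$ itself and wants a finite index subgroup of $G$ that contains $N$ and has
the same quotient. This is Proposition 4.1 of \cite{but}. We include the
following proof, which is a standard orbit count, because it needs no
characteristic subgroup and also bounds the index.

\begin{prop}
Let $G=N\rtimes H$, where $N$ is generated by $d$ elements, and let $\phi$ be a
surjection from $N$ to a finite group $F$. Then there is $R\le H$ of index at
most $|F|^d$ such that $nr\mapsto\phi(n)$ is a homomorphism from $N\rtimes R$
onto $F$.
\end{prop}
\begin{proof}
Through its action on $N$, the group $H$ permutes the homomorphisms from $N$ to
$F$, of which there are at most $|F|^d$. Let $R$ be the stabiliser of $\phi$.
For $n,n'\in N$ and $r,r'\in R$, the product $nr\cdot n'r'=n(rn'r^{-1})\cdot rr'$
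is sent to $\phi(n)\phi(rn'r^{-1})=\phi(n)\phi(n')$.
\end{proof}

When $H=\langle t\rangle$ is infinite cyclic we have $R=\langle t^m\rangle$ with
$1\le m\le|F|^d$, and the cyclic cover $\langle N,t^k\rangle$ surjects to $F$
for every positive multiple $k$ of $m$. Now an orientable finite volume
hyperbolic 3-manifold that fibres over the circle has fundamental group
$N\rtimes\z$, where $N$ is the fundamental group of a compact orientable surface
of negative Euler characteristic. As $N$ surjects to $F_2$, we recover Button's
conclusion that any 2-generator finite group is a quotient of the fundamental
groups of infinitely many cyclic covers of the manifold.

\end{document}
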